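\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rr}{{\langle r\rangle}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{Syzygies of secant varieties and the Veronese construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading term of the graded Betti numbers of the higher secant varieties of high Veronese re-embeddings, in every dimension. It is given by a power of an Eulerian polynomial and is carried by one row of the Betti table at a time. For the variety of $s$-secant spaces, this row jumps by $s$ at each zero of the polynomial. The proof rests on an asymptotic maximal rank property of Koszul differentials.
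\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $0$, and $A$ is a standard graded $K$-algebra of dimension $n+1\geq 2$. We write $A^\rr=\bigoplus_{j\geq0}A_{jr}$ for its $r$\textsuperscript{th} Veronese subalgebra and put $N=\dim_KA_r$. For $s\geq1$, the \emph{secant algebra} $\Sigma_s^\rr$ is the image of the algebra homomorphism
\[
\Sym(A_r)\longrightarrow (A^\rr)^{\otimes s},\qquad v\longmapsto\sum_{t=1}^s1\otimes\cdots\otimes\underset{t}{v}\otimes\cdots\otimes1\quad(v\in A_r).
\]
Thus $\Sigma_1^\rr=A^\rr$. If $A$ is reduced, then $\Sigma_s^\rr$ is the homogeneous coordinate ring of the variety swept out by the spans of $s$ points of the re-embedded variety $X=\operatorname{Proj}A\subset\PP^{N-1}$. We study the graded Betti numbers $\beta_{p,p+q}(\Sigma_s^\rr)$ over $\Sym(A_r)$ as $r\to\infty$. The index $q$ is called the \emph{row}.

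Brenti and Welker \cite{BW} showed that the $h$-polynomials of high Veronese subalgebras are governed by Eulerian polynomials. Kubitzke and Murai \cite{KM} explained their unimodality in the Cohen--Macaulay case by maximal rank properties of multiplication maps. Betti numbers are a finer invariant. Ein and Lazarsfeld \cite{EL} proved that, for smooth $X$, almost all entries in the rows $1,\dots,n$ of $A^\rr$ are non-zero. Ein, Erman and Lazarsfeld \cite{EEL} asked for their size, and conjectured that each of these rows is asymptotically normally distributed. For curves, they proved this, and Erman \cite{Er} showed that the Betti table is asymptotically pure. Taylor \cite{Ta} extended both results to all secant varieties of curves, building on Ein, Niu and Park \cite{ENP}. For $n\geq2$, singularities and syzygies of secant varieties are studied in \cite{CLPS}. Our aim is to find the size of their Betti numbers.

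We first recall the Eulerian polynomials. By a classical theorem of Frobenius, there are real numbers $0<x_1<\dots<x_{n-1}$ such that
\[
E_n(z):=\sum_{j\geq1}j^nz^j=\frac{z\,(z+x_1)\cdots(z+x_{n-1})}{(1-z)^{n+1}}.
\]
Put $\nu_l=x_l/(1+x_l)$ for $1\leq l\leq n-1$, put $\nu_0=0$ and $\nu_n=1$, and define
\[
\varphi_n(\nu):=n!\,\prod_{l=0}^n|\nu-\nu_l|.
\]
Since $\prod_l(1+x_l)=n!$, we have $\varphi_n(\nu)=|E_n(-x)|$ for $x=\nu/(1-\nu)$. Our main result is the following.

\begin{theorem}\label{main}
Let $A$ be a standard graded $K$-algebra of dimension $n+1\geq2$, and fix $s\geq1$ and $q\geq0$. Let $p=p(r)$ satisfy $p/N\to\nu$, where $0<\nu<1$. Then
\[
\lim_{r\to\infty}\frac{\beta_{p,p+q}(\Sigma_s^\rr)}{N^s\binom{N}{p+q}}=
\begin{cases}
\varphi_n(\nu)^s/s! &\text{if $q=sl$, where $1\leq l\leq n$ and $\nu_{l-1}\leq\nu\leq\nu_l$},\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

No smoothness, reducedness or Cohen--Macaulay hypothesis is needed. For example, for the variety of secant lines of a threefold, the limit is $\frac12\nu^2(1-\nu)^2(1-6\nu+6\nu^2)^2$. It is carried by row $2$ for $\nu<(3-\sqrt3)/6$, by row $6$ for $\nu>(3+\sqrt3)/6$, and by row $4$ in between.

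We deduce Theorem \ref{main} from a statement about finite models. Let $M$ be a finitely generated graded module over $\Sym(V)$. For $x>0$ we set
\[
b_q(M;x):=(1+x)^{-\dim V}\sum_p\beta_{p,p+q}(M)\,x^{p+q},\qquad b(M;x):=\sum_qb_q(M;x).
\]
Then $\sum_q(-1)^qb_q(M;x)=\mathrm{Hilb}(M,-x)$. For a vector $a=(a_1,\dots,a_n)$ of positive integers, put $|a|=a_1\cdots a_n$ and define the \emph{box module}
\[
B_a:=\bigoplus_{j\geq1}H^0\big((\PP^1)^n,\OO(ja_1-1,\dots,ja_n-1)\big).
\]
It is a module over $\Sym(V_a)$, where $V_a=H^0((\PP^1)^n,\OO(a_1,\dots,a_n))$, and its Hilbert series is $|a|\,E_n(z)$. The next result says that its Koszul homology can be made as small as this series allows. In other words, its Koszul differentials have maximal rank asymptotically. This is the analogue of a Lefschetz property that we need.

\begin{theorem}\label{box}
For every $n\geq1$ there is a sequence of vectors $a\in\mathbb{Z}_{>0}^n$ along which, for all $q$ and all $0<\nu<1$,
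\[
\frac1{|a|}\,b_q\Big(B_a;\frac{\nu}{1-\nu}\Big)\longrightarrow
\begin{cases}
\varphi_n(\nu)&\text{if $1\leq q\leq n$ and $\nu_{q-1}\leq\nu\leq\nu_q$},\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Theorem \ref{main} also gives non-vanishing results, and it extends Taylor's normal distribution theorem from curves to all odd dimensions.

\begin{corollary}\label{cor}
Let $A$ and $s$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(i)] Let $1\leq l\leq n$ and $\varepsilon>0$. For $r\gg0$, we have $\beta_{p,p+sl}(\Sigma_s^\rr)\neq0$ whenever $\nu_{l-1}+\varepsilon\leq p/N\leq\nu_l-\varepsilon$.
\item[(ii)] Let $n$ be odd and $q=s(n+1)/2$. Then $\varphi_n(\frac12)>0$, and if $(2p-N)/\sqrt N\to c\in\mathbb R$, then
\[
\frac{\sqrt{\pi N/2}}{2^NN^s}\,\beta_{p,p+q}(\Sigma_s^\rr)\longrightarrow\frac{\varphi_n(\frac12)^s}{s!}\,e^{-c^2/2}.
\]
\end{itemize}
\end{corollary}

Our results have limits. We obtain no rate of convergence, we treat each row separately, and we do not determine the order of the rows whose limit is $0$. In particular, we do not settle the conjecture of \cite{EEL} for those rows.

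Several ideas in the proofs come from earlier work. The pairing of pure resolutions with cohomology is due to Eisenbud and Schreyer \cite{ES}. The reduction to a polynomial subring follows \cite{KM}. Inductions through a factor $\PP^1$ were used for vanishing theorems by Raicu \cite{Ra} and Park \cite{Pa}. The binomial weights in $b_q$ are modelled on the averaging over induced subcomplexes in \cite{EY}. Degenerations of secant algebras are studied in \cite{SS}.

\section{Maximal rank properties}

In this section, we prove Theorem \ref{box}.

We start with some notation. For a graded $\Sym(V)$-module $M$, the \emph{$i$\textsuperscript{th} strand} of its Koszul complex is
\[
\cdots\to\textstyle\bigwedge^{i-q}V\otimes M_q\to\bigwedge^{i-q-1}V\otimes M_{q+1}\to\cdots.
\]
Its homology at $\bigwedge^{i-q}V\otimes M_q$ has dimension $\beta_{i-q,i}(M)$. For a bounded complex $\mathcal C$ of coherent sheaves on a projective space, $h(\mathcal C)$ denotes the total dimension of its hypercohomology. This number is subadditive with respect to filtrations.

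\begin{lemma}\label{filt}\
\begin{itemize}
\item[(i)] Let $C$ be a finite-dimensional filtered complex of vector spaces, and let $h_q$ denote the dimension of the homology in position $q$. Then
\[
h_q(\gr C)-h_{q-1}(\gr C)-h_{q+1}(\gr C)\leq h_q(C)\leq h_q(\gr C).
\]
\item[(ii)] Let $V=V'\oplus V''$ and let $M$ be a graded $\Sym(V)$-module. Let $M^\flat$ be $M$ with the same action of $V'$ and the zero action of $V''$. Then each strand of $M$ has a filtration whose associated graded complex is the strand of $M^\flat$, and
\[
\beta^V_{i-q,i}(M^\flat)=\sum_g\binom{\dim V''}{i-g}\beta^{V'}_{g-q,g}(M).
\]
In particular, $b(M;x)$ computed over $V$ is at most $b(M;x)$ computed over $V'$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the spectral sequence of the filtration, whose differentials connect adjacent positions. For (ii), filter $\bigwedge V$ by the number of factors from $V''$. The Koszul complex of $M^\flat$ is the tensor product of $\bigwedge V''$ with the Koszul complex of $M$ over $V'$.
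\end{proof}

We use the following results of Eisenbud and Schreyer \cite[Theorems 0.1 and 0.2]{ES}. The formula for the ranks is the standard one of Herzog--K\"uhl and Huneke--Miller.

\begin{lemma}[Eisenbud--Schreyer]\label{es}
Let $S$ be a polynomial ring over $K$ in at least $\kappa$ variables.
\begin{itemize}
\item[(i)] For all integers $d_0<\dots<d_\kappa$ there is a Cohen--Macaulay $S$-module of codimension $\kappa$ whose $p$\textsuperscript{th} syzygies are generated in degree $d_p$ for every $p$. If its multiplicity is $\delta$, then its Betti numbers are $\delta\,\kappa!/\prod_{p'\neq p}|d_p-d_{p'}|$.
\item[(ii)] The Betti table of a finitely generated graded Cohen--Macaulay $S$-module of codimension $\kappa$ is a non-negative linear combination of the tables in {\rm(i)}. If these are normalized by $\delta=1$, then the coefficients add up to the multiplicity of the module.
\end{itemize}
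\end{lemma}

Let $W$ be a vector space of dimension $w\geq2$, and let $\PP=\PP^{w-1}$ be the projective space with $H^0(\PP,\OO(1))=W$. Put $U_e=H^0(\PP^1,\OO(e))$. A general linear map $W\to U_e$ defines a morphism $f:\PP^1\to\PP$ with $f^*\OO(1)=\OO(e)$. We call $f$ a \emph{general map of degree $e$}. The next lemma is a known form of the Grauert--M\"ulich theorem. We include the usual proof.

\begin{lemma}\label{gm}
Let $G$ be a slope semistable vector bundle of slope $\mu$ on $\PP$, let $f$ be a general map of degree $e\geq1$, and write $f^*G=\bigoplus_i\OO(e_i)$. Then $|e_i-e\mu|\leq\rk G$ for all $i$.
\end{lemma}

\begin{proof}
It suffices to show that consecutive $e_i$ differ by at most $1$. Let $Y\subset\operatorname{Hom}(W,U_e)$ be the open set of base point free maps with the generic splitting type, and let $\mathrm{ev}:\PP^1\times Y\to\PP$ be the evaluation map. It is smooth with irreducible fibres. On $\PP^1\times\{f\}$, its relative tangent bundle $T$ is the kernel of
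\[
T_{\PP^1}\oplus(W^*\otimes U_e\otimes\OO)\to f^*T_\PP.
\]
Hence $T$ has there a filtration with quotients $\OO(-1)^{ew}$, $\OO$ and $\OO(2)$.

Suppose that the $e_i$ have a gap of size at least $2$. The summands above the gap form a subbundle $F\subset\mathrm{ev}^*G$. On $\PP^1\times\{f\}$, all summands of $\mathcal Hom(F,\mathrm{ev}^*G/F)$ have degree at most $-2$. Therefore the second fundamental form $T\to\mathcal Hom(F,\mathrm{ev}^*G/F)$ vanishes. By the descent lemma \cite[II, Lemma 2.1.2]{OSS}, $F$ is pulled back from the open image of $\mathrm{ev}$. Extend it to a saturated subsheaf $F_0\subset G$. A general $f$ avoids the locus, of codimension at least $2$, where $G/F_0$ is not locally free. Thus $\mu(F_0)>\mu$, a contradiction.
\end{proof}

Let $\KK$ be a bounded $\mathrm{GL}(W)$-equivariant complex of vector bundles on $\PP$. Its homology sheaves and their Harder--Narasimhan factors are equivariant, hence locally free. For $\tau\in\mathbb R$ we set
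\[
\|\KK\|_\tau:=\sum_G\rk G\cdot|\mu(G)+\tau|,
\]
where $G$ runs over all these factors. If $\rho$ is the sum of the ranks of the terms of $\KK$, then
\begin{equation}\label{lip}
\big|\,\|\KK\|_\tau-\|\KK\|_{\tau'}\big|\leq\rho\,|\tau-\tau'|.
\end{equation}

\begin{lemma}\label{norm}\
\begin{itemize}
\item[(i)] If $f$ is a general map of degree $e$ and $k\in\mathbb Z$, then
\[
h(f^*\KK\otimes\OO(k-1))\leq e\,\|\KK\|_{k/e}+\rho^2.
\]
\item[(ii)] If $\GG$ is a coherent sheaf on $\PP$ with Hilbert polynomial $\chi(\GG(u))=\delta(u+\tau)$, where $\delta>0$, then $h(\KK\otimes\GG)\geq\delta\,\|\KK\|_\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{gm}, because $h(\OO(e_i+k-1))=|e_i+k|$.

In (ii), the support of $\GG$ has dimension $1$. So the hypercohomology spectral sequence degenerates, and we may replace $\KK$ by one of its homology bundles $\mathcal H$. Let $F\subset\mathcal H$ be the step of the Harder--Narasimhan filtration containing the factors with $\mu(G)+\tau>0$. Then
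\[
h^0(\mathcal H\otimes\GG)\geq\chi(F\otimes\GG),\qquad h^1(\mathcal H\otimes\GG)\geq-\chi((\mathcal H/F)\otimes\GG).
\]
Since $\chi(G\otimes\GG)=\delta\rk G\cdot(\mu(G)+\tau)$, the claim follows.
\end{proof}

We now come to the central estimate. Let $\bar V$ be a vector space of dimension $m\geq1$, and let $\bar M$ be a finite-dimensional graded $\Sym(\bar V)$-module which lives in the degrees $1,\dots,n$. For $i\in\mathbb Z$, the map $W\otimes\OO\to\OO(1)$ and the action of $\bar V$ define an equivariant Koszul complex $\KK_i$ on $\PP$ with terms
\[
\textstyle\bigwedge^{i-j}(\bar V\otimes W)\otimes\bar M_j\otimes\OO(j),\qquad1\leq j\leq n.
\]
The sum of their ranks is $\rho_i=\sum_j\binom{mw}{i-j}\dim\bar M_j$. As above, $x_1,\dots,x_{n-1}$ are the positive zeros of $E_n(-x)$. We compare them with the zeros of $E_{n+1}(-x)$.

\begin{lemma}\label{key}
Let $y>0$ satisfy $E_{n+1}(-y)=0$, and put $\tau=-(n+1)y/(1+y)$. There is a constant $C$, depending only on $n$ and $y$, with the following property. If $w\to\infty$ and $i/(mw)\to y/(1+y)$, then
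\[
\limsup\ \|\KK_i\|_\tau\Big/\binom{mw}{i}\leq C\sum_{l=1}^{n-1}b(\bar M;x_l).
\]
\end{lemma}

\begin{proof}
We have $E_{n+1}=zE_n'$, and the zeros of $E_n$ are simple. So $y\neq x_l$ for all $l$. Put $\gamma_l=y/(x_l-y)$. These numbers are distinct, and each is either $>0$ or $<-1$. Evaluating $zE_n'/E_n$ at $z=-y$ gives
\begin{equation}\label{tau}
\tau=-1+\gamma_1+\dots+\gamma_{n-1}.
\end{equation}

\emph{Step 1: a test sheaf.} Let $t_l=\lfloor\gamma_lw\rfloor$ and
\[
D=\{-w,-w+1,\dots,-n-1\}\cup\{t_1,\dots,t_{n-1}\}.
\]
For large $w$ this set has $w-1$ elements. By Lemma \ref{es}(i), there is a sheaf $\GG$ of dimension $1$ on $\PP$, of some degree $\delta$, which is resolved by the bundles $\OO(t)^{c_t}$, $t\in D$, with
\[
c_t=\delta\,(w-2)!\Big/\prod_{t'\in D\setminus\{t\}}|t-t'|.
\]
Write $\pi(t)=\chi(\OO(t))=(t+1)\cdots(t+w-1)/(w-1)!$. Then $\chi(\GG(u))$ is $\delta(w-2)!$ times the divided difference of $t\mapsto\pi(t+u)$ at the points of $D$. This gives $\chi(\GG(u))=\delta(u+\tau_w)$ with
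\[
\tau_w=\frac w2+\frac1{w-1}\sum_{t\in D}t=\frac{-w+\binom{n+1}2+\sum_lt_l}{w-1}.
\]
By \eqref{tau}, $\tau_w\to\tau$. For $-w\leq t\leq-n-1$, no term of $\KK_i(t)$ has any cohomology. Hence Lemma \ref{norm}(ii) yields
\begin{equation}\label{test}
\|\KK_i\|_{\tau_w}\leq\frac1\delta\,h(\KK_i\otimes\GG)\leq\sum_{l=1}^{n-1}\frac{c_{t_l}}\delta\,h(\KK_i(t_l)).
\end{equation}
Moreover,
\begin{equation}\label{coef}
\frac{c_{t_l}|\pi(t_l)|}{\delta}=\frac{|t_l+1|\cdots|t_l+n|}{(w-1)\,|t_l+w|\prod_{l'\neq l}|t_l-t_{l'}|}
\longrightarrow\frac{|\gamma_l|^n}{|1+\gamma_l|\prod_{l'\neq l}|\gamma_l-\gamma_{l'}|}.
\end{equation}
The last number depends only on $n$, $y$ and $l$.

\emph{Step 2: the remaining twists.} Fix $l$ and write $t$, $\gamma$, $x$ for $t_l$, $\gamma_l$, $x_l$. We claim that
\begin{equation}\label{twist}
\limsup\ \frac{h(\KK_i(t))}{\binom{mw}i|\pi(t)|}\leq2\,b(\bar M;x).
\end{equation}
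For $g\in\mathbb Z$, put
\[
F_g=\textstyle\bigwedge^{i-g}(\bar V\otimes\Omega_\PP(1))\otimes\OO(t+g),\qquad T_g=h(F_g).
\]
Filter $\KK_i(t)$ by the powers of the subbundle $\bar V\otimes\Omega_\PP(1)\subset\bar V\otimes W\otimes\OO$. The graded pieces are the tensor products of $F_g$ with the $g$\textsuperscript{th} strand of $\bar M$. Thus
\begin{equation}\label{pieces}
h(\KK_i(t))\leq\sum_{g,q}\beta_{g-q,g}(\bar M)\,T_g,
\end{equation}
where only the values $1\leq g\leq m+n$ occur.

The bundle $\bigwedge^{i-g}(\bar V\otimes\Omega_\PP(1))$ is a direct sum of tensor products of $m$ bundles of the form $\Omega^k_\PP(k)$. Each $\Omega^k_\PP(k)$ is $1$-regular and has a $0$-regular dual. Regularity is subadditive for tensor products of vector bundles \cite[Proposition 1.8.9]{La}. So the bundle is $m$-regular and its dual is $0$-regular. It follows that, for fixed $g$ and large $w$, the bundle $F_g$ has only $H^0$ if $\gamma>0$, and only $H^{w-1}$ if $\gamma<-1$. Taking Euler characteristics in the same filtration of $\bigwedge^{i-j}(\bar V\otimes W)\otimes\OO(t+j)$, we obtain
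\[
\sum_{k=0}^m\binom mkT_{j+k}=\binom{mw}{i-j}|\pi(t+j)|=:Q_j
\]
for each fixed $j\in\mathbb Z$ and all large $w$. We also have
\[
Q_j/Q_0\longrightarrow\big(y(1+\gamma)/\gamma\big)^j=x^j.
\]

Since $0\leq T_j\leq Q_j$, every sequence has a subsequence along which $T_j/(x^jQ_0)$ converges to some $u_j\in[0,1]$ for all $j\in\mathbb Z$. These limits satisfy $\sum_k\binom mkx^ku_{j+k}=1$. Hence $u_j-(1+x)^{-m}$ is the product of $(-x)^{-j}$ and a polynomial in $j$. It is bounded on $\mathbb Z$. So it is zero if $x\neq1$, and it is a constant multiple of $(-1)^j$ if $x=1$. As $u_j\geq0$, in both cases $u_j\leq2(1+x)^{-m}$. Together with \eqref{pieces}, this proves \eqref{twist}.

Finally, $\rho_i/\binom{mw}i$ is bounded. So by \eqref{lip} we may replace $\tau_w$ by $\tau$ in the limit. The lemma now follows from \eqref{test}, \eqref{coef} and \eqref{twist}.
\end{proof}

We apply this to box modules. By the K\"unneth formula, none of the line bundles $\OO(ja_1-1,\dots,ja_n-1)$, $j\in\mathbb Z$, has intermediate cohomology, and those with $j\leq0$ have no sections. Hence $B_a$ is Cohen--Macaulay of dimension $n+1$. Its Artinian reductions have Hilbert series $|a|\,z\prod_l(z+x_l)$. In particular, $B_a$ has multiplicity $n!\,|a|$, and its Betti table lies in the rows $1,\dots,n$.

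\begin{proposition}\label{step}
Let $y>0$ satisfy $E_{n+1}(-y)=0$. There is a constant $C'$, depending only on $n$ and $y$, such that for all $a=(a_1,\dots,a_n)$ with $a_1,\dots,a_n\geq2$,
\[
\limsup_{e\to\infty}\frac1e\,b(B_{(a,e)};y)\leq C'\sum_{l=1}^{n-1}b(B_a;x_l).
\]
\end{proposition}

\begin{proof}
Put $M=B_a$. Write $V_a=\Theta\oplus\bar V$, where $\Theta$ is spanned by a linear system of parameters for $M$, and let $\bar M=M/\Theta M$. Then $m=\dim\bar V\geq1$. The Betti numbers of $\bar M$ over $\bar V$ are those of $M$ over $V_a$, so
\begin{equation}\label{red}
b(\bar M;x)=(1+x)^{n+1}b(M;x).
\end{equation}

Fix $w$. For large $e$, a general map $f$ of degree $e$ comes from an inclusion $W\subset U_e$. By Lemma \ref{filt}(ii), we may bound $b(B_{(a,e)};y)$ by computing it over the subspace
\[
V'=(\Theta\otimes U_e)\oplus(\bar V\otimes W)\subset V_a\otimes U_e=V_{(a,e)}.
\]
The $i$\textsuperscript{th} strand is the complex of global sections of a complex $\mathcal C_i$ on $\PP^1$ with terms $\bigwedge^{i-j}V'\otimes M_j\otimes\OO(je-1)$, $j\geq1$. These terms have no $H^1$, so the total dimension of the homology of the strand is $h(\mathcal C_i)$.

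The kernel of $\Theta\otimes U_e\otimes\OO\to\Theta\otimes\OO(e)$ is $\OO(-1)^{(n+1)e}$, and it acts by zero. Filter $\mathcal C_i$ by the powers of this kernel. On the graded pieces, $\Theta\otimes\OO(e)$ acts locally as the $M$-regular sequence $\Theta$. Therefore the $k$\textsuperscript{th} piece is quasi-isomorphic to a direct sum of $\binom{(n+1)e}k$ copies of $f^*\KK_{i-k}\otimes\OO(-k-1)$. By Lemma \ref{norm}(i),
\[
\frac1e\,b(B_{(a,e)};y)\leq\sum_{i,k}\frac{\binom{(n+1)e}k\,y^{i+k}}{(1+y)^{(n+1)(e+1)+mw}}\Big(\|\KK_i\|_{-k/e}+\frac{\rho_i^2}e\Big).
\]
Only the indices $1\leq i\leq mw+n$ contribute. The binomial weights concentrate $-k/e$ at $\tau=-(n+1)y/(1+y)$. So \eqref{lip} gives
\begin{equation}\label{elimit}
\limsup_{e\to\infty}\frac1e\,b(B_{(a,e)};y)\leq(1+y)^{-n-1}\sum_i\frac{y^i}{(1+y)^{mw}}\,\|\KK_i\|_\tau.
\end{equation}

The left-hand side does not depend on $w$, and we let $w\to\infty$. Lemma \ref{norm}(ii), applied to $\OO(-1)$ on a line, shows that $\|\KK_i\|_0\leq n\rho_i$. Thus $\|\KK_i\|_\tau\leq(n+|\tau|)\rho_i$. By Chebyshev's inequality, the terms of \eqref{elimit} with $|i/(mw)-y/(1+y)|>w^{-1/4}$ therefore contribute $o(1)$. Lemma \ref{key} applies uniformly to the other terms. So the upper limit of the sum in \eqref{elimit} is at most $C\sum_lb(\bar M;x_l)$, and we conclude by \eqref{red}.
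\end{proof}

\noindent{\sf Proof of Theorem \ref{box}:}
By induction on $n$, there is a sequence of vectors $a$ with all $a_i\geq2$ such that
\begin{equation}\label{roots}
|a|\to\infty\qquad\text{and}\qquad b(B_a;x_l)/|a|\to0\quad(1\leq l\leq n-1).
\end{equation}
Indeed, for $n=1$ the second condition is empty, and Proposition \ref{step} is the induction step. We show that such a sequence has the required property.

Put $L=\dim V_a-2$. The codimension of $B_a$ is $\kappa=L-n+1$. A degree sequence which occurs in the decomposition of Lemma \ref{es}(ii) lies in the rows $1,\dots,n$. So it is obtained from $\{1,\dots,L+1\}$ by omitting $n-1$ numbers $k_1<\dots<k_{n-1}$. The corresponding table of multiplicity $1$ has the entry
\[
\frac{\kappa!}{L!}\binom L{i-1}\prod_l|i-k_l|
\]
in degree $i$, and this entry lies in row $1+\#\{l:k_l<i\}$. Put $\eta_l=k_l/(L+1)$. After division by $n!\,|a|$, the coefficients of the decomposition form a probability measure $\mu_a$ on the simplex $0\leq\eta_1\leq\dots\leq\eta_{n-1}\leq1$.

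For $1\leq q\leq n$ and $0\leq\xi\leq1$, let $\psi_q(\xi,\eta)=\prod_l|\xi-\eta_l|$ if $\eta_{q-1}\leq\xi\leq\eta_q$, and let $\psi_q(\xi,\eta)=0$ otherwise. Here $\eta_0=0$ and $\eta_n=1$. These functions are continuous. For $x=\nu/(1-\nu)$ we obtain
\[
\frac{b_q(B_a;x)}{|a|}=n!\,\nu(1-\nu)\,\frac{(L+1)^{n-1}\kappa!}{L!}\int\mathbb E\Big[\psi_q\Big(\frac{I+1}{L+1},\eta\Big)\Big]\,d\mu_a(\eta),
\]
where $I$ is binomially distributed with parameters $L$ and $\nu$. The fraction in front of the integral tends to $1$. Along any subsequence on which $\mu_a$ converges weakly to a measure $\mu$, we therefore have
\[
\frac{b_q(B_a;x)}{|a|}\longrightarrow n!\,\nu(1-\nu)\int\psi_q(\nu,\eta)\,d\mu(\eta).
\]
Sum over $q$ and take $\nu=\nu_l$. By \eqref{roots}, for $\mu$-almost every $\eta$ some coordinate of $\eta$ equals $\nu_l$. This holds for each of the $n-1$ distinct numbers $\nu_l$. Hence $\mu$ is the point mass at $(\nu_1,\dots,\nu_{n-1})$. So the whole sequence $\mu_a$ converges to this point mass, and the theorem follows.
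\qed

\section{Consequences on secant algebras}

In this section, we prove Theorem \ref{main} and Corollary \ref{cor}. We write $R=A^\rr$ and $V=A_r$. We fix $s$, and we fix integers $i=i(r)$ with $i/N\to\nu\in(0,1)$.

The modules below are non-negatively graded $\Sym(V)$-modules which depend on $r$. They have finite-dimensional components, but need not be finitely generated. For such a module $M$ we set
\[
\lambda_q(M):=\frac{\beta_{i-q,i}(M)}{N^s\binom Ni}.
\]
We call $M$ \emph{negligible} if $\dim M_j=o(N^s)$ for each fixed $j$. In this case $\lambda_q(M)\to0$ for each $q$, because $\binom N{i-q}/\binom Ni$ is bounded. By the long exact sequence of Koszul homology,
\begin{equation}\label{negl}
\lambda_q(M)-\lambda_q(M')\to0\qquad\text{if $M'\subset M$ and $M/M'$ is negligible.}
\end{equation}
We say that $M$ \emph{degenerates} to $M'$ if each strand of $M$ has a filtration whose associated graded complex is the corresponding strand of $M'$. Finally, we write
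\[
\mathbf S(M):=(M^{\otimes s})^{\mathfrak S_s},
\]
where $v\in V$ acts as the sum of its actions on the $s$ factors. Thus $\Sigma_s^\rr\subset\mathbf S(R)$.

\begin{lemma}\label{secant}
The quotient $\mathbf S(R)/\Sigma_s^\rr$ is negligible.
\end{lemma}

\begin{proof}
Fix $j$. The summands $R_{j_1}\otimes\dots\otimes R_{j_s}$ of $(R^{\otimes s})_j$ in which some $j_t$ is zero have dimension $O(N^{s-1})$. So we may assume that $j\geq s$, and it suffices to show that the projection of $(\Sigma_s^\rr)_j$ to $\mathbf S(R_+)_j$ has codimension $O(N^{s-1})$.

For $r\gg0$, we have $R_k=H^0(X,\OO(kr))$ for all $k\geq1$. In particular, $V^{\otimes j}=H^0(X^j,\OO(r,\dots,r))$. For each partition $\sigma$ of $\{1,\dots,j\}$ into $s$ blocks, let $Z_\sigma\cong X^s$ be the corresponding partial diagonal in $X^j$. The cokernel of $\OO_{X^j}\to\bigoplus_\sigma\OO_{Z_\sigma}$ is supported on the pairwise intersections of the $Z_\sigma$, which have dimension at most $(s-1)n$. By Serre vanishing, the cokernel of
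\[
V^{\otimes j}\longrightarrow\bigoplus_\sigma H^0\big(Z_\sigma,\OO(r,\dots,r)|_{Z_\sigma}\big)
\]
has dimension $O(r^{(s-1)n})=O(N^{s-1})$. Now take $\mathfrak S_j$-invariants. The source becomes $\Sym^jV$ and the target becomes $\mathbf S(R_+)_j$. Up to a non-zero multinomial coefficient on each summand, the map is the defining map of $\Sigma_s^\rr$ followed by the projection.
\end{proof}

For $a\in\mathbb Z_{>0}^n$ and $x=\nu/(1-\nu)$, put
\[
\theta_q(a):=\frac1{s!\,|a|^s}\sum_{q_1+\dots+q_s=q}b_{q_1}(B_a;x)\cdots b_{q_s}(B_a;x).
\]

\begin{lemma}\label{tile}
For every $a$ and every $q$,
\[
\theta_q(a)-3\theta_{q-1}(a)-3\theta_{q+1}(a)\leq\liminf_{r\to\infty}\lambda_q(\mathbf S(R))\leq\limsup_{r\to\infty}\lambda_q(\mathbf S(R))\leq\theta_q(a).
\]
\end{lemma}

\begin{proof}
We perform three degenerations and discard negligible modules.

\emph{Step 1: passing to a polynomial ring.} Let $P=K[z_0,\dots,z_n]\subset A$ be generated by a linear system of parameters, and let $c$ be the rank of $A$ over $P$. Then $N\sim c\,r^n/n!$. There is a graded free submodule $\bigoplus_{t=1}^cP(-\delta_t)\subset A$ whose quotient has Krull dimension at most $n$. Hence
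\[
F=\bigoplus_{t=1}^c\bigoplus_{j\geq1}P_{jr-\delta_t}
\]
is a $\Sym(P_r)$-submodule of $R$ of codimension $o(N)$ in each fixed degree. Choose a complement of $P_r$ in $V$. By Lemma \ref{filt}(ii), $\mathbf S(R)$ degenerates to $\mathbf S(R^\flat)$, on which the complement acts by zero. The quotient $\mathbf S(R^\flat)/\mathbf S(F)$ is negligible.

\emph{Step 2: cutting into tiles.} We identify a monomial of $P_{jr-\delta_t}$ with the pair $(u,j)$, where $u\in\mathbb Z_{\geq0}^n$ is the vector of exponents of $z_1,\dots,z_n$. In the same way, we identify a monomial of $P_r$ with a vector $v$. Then $v\cdot(u,j)=(u+v,j+1)$. For $\alpha\in\mathbb Z^n$, let
\[
\Pi_\alpha=\prod_{k=1}^n\big[\alpha_ka_k,(\alpha_k+1)a_k\big).
\]
Let $\omega(\xi)=\sum_k\omega_k(\xi_k)$, where $\omega_k$ is a convex piecewise linear function whose break points are exactly the multiples of $a_k$. Give $(u,j)$ the weight $j\,\omega(u/j)$, give $v$ the weight $\omega(v)$, and give the complement of $P_r$ the weight $0$. By convexity,
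\[
(j+1)\,\omega\Big(\frac{u+v}{j+1}\Big)\leq j\,\omega\Big(\frac uj\Big)+\omega(v),
\]
with equality if and only if $u/j$ and $v$ lie in a common closed tile $\overline\Pi_\alpha$. So the weights filter the Koszul complex of $F$. In the associated graded module, $v\cdot(u,j)$ is unchanged in the case of equality and is zero otherwise.

Suppose that $u/j\in\Pi_\alpha$ and that $v\cdot(u,j)$ is still non-zero. If $v\in\overline\Pi_\alpha$, then $(u+v)/(j+1)\in\Pi_\alpha$. Otherwise this point lies in $\Pi_{\alpha'}$ for some $\alpha'\leq\alpha$ with $\alpha'\neq\alpha$. We may therefore filter a second time, giving $(u,j)$ the weight $\alpha_1+\dots+\alpha_n$ and all variables the weight $0$. The result is a direct sum
\[
F'=\bigoplus_{t,\alpha}F_{t,\alpha}.
\]
Here $F_{t,\alpha}$ is spanned by the monomials $(u,j)$ of the $t$\textsuperscript{th} summand with $u/j\in\Pi_\alpha$. The variables $v\in\overline\Pi_\alpha$ act on it by translation, and all other variables act by zero.

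Adding the weights of the factors extends both filtrations to $\mathfrak S_s$-invariant filtrations of the Koszul complex of the $s$\textsuperscript{th} tensor power. Since taking invariants is exact, $\mathbf S(F)$ degenerates to $\mathbf S(F')$ in two steps.

\emph{Step 3: counting.} Call $(t,\alpha)$ \emph{interior} if $\alpha\geq0$ and
\[
\textstyle\sum_k(\alpha_k+1)a_k\leq r-\max(\delta_1,\dots,\delta_c).
\]
In this case $F_{t,\alpha}\cong B_a$, with the lattice points of $\overline\Pi_\alpha$ as a basis of $V_a$. There are $(1+o(1))N/|a|$ interior pairs, and the other summands of $F'$ have total dimension $o(N)$ in each fixed degree.

The module $\mathbf S(F')$ is a direct sum indexed by the multisets of $s$ pairs $(t,\alpha)$. Consider the sets of $s$ interior pairs whose closed tiles are pairwise disjoint. A closed tile meets only $3^n$ closed tiles, so there are $(1+o(1))N^s/(s!\,|a|^s)$ such sets, and the sum of all other summands is negligible.

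Each such set contributes a copy of $B_a^{\otimes s}$. Disjoint sets of variables act on its $s$ factors, and the remaining $N-m$ variables act by zero, where $m=s\dim V_a$. For fixed $g$ we have
\[
\binom{N-m}{i-g}\Big/\binom Ni\longrightarrow\frac{x^g}{(1+x)^m}.
\]
So Lemma \ref{filt}(ii) and the K\"unneth formula show that $\lambda_q(\mathbf S(F'))\to\theta_q(a)$ for every $q$.

Now apply Lemma \ref{filt}(i) to the three degenerations, and use \eqref{negl}. Up to $o(1)$, the numbers $\lambda_q$ can only increase along the chain from $\mathbf S(R)$ to $\mathbf S(F')$. This gives the upper bound. It also shows that each degeneration increases $\lambda_q$ by at most $\theta_{q-1}(a)+\theta_{q+1}(a)+o(1)$, which gives the lower bound.
\end{proof}

\noindent{\sf Proof of Theorem \ref{main}:}
Take $i=p+q$. By Lemma \ref{secant} and \eqref{negl}, the bounds of Lemma \ref{tile} also hold for $\lambda_q(\Sigma_s^\rr)$. Let $a$ run through the sequence of Theorem \ref{box}, and choose $l$ with $\nu_{l-1}\leq\nu\leq\nu_l$. Then $\theta_{sl}(a)\to\varphi_n(\nu)^s/s!$, and $\theta_{q'}(a)\to0$ for all $q'\neq sl$. If $q\neq sl$, the upper bound shows that $\lambda_q(\Sigma_s^\rr)\to0$. If $q=sl$, the upper and the lower bound both tend to $\varphi_n(\nu)^s/s!$.
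\qed

\medskip

\noindent{\sf Proof of Corollary \ref{cor}:}
Theorem \ref{main} and its proof apply along any subsequence of the integers $r$. If (i) failed for infinitely many $r$, we could pass to a subsequence on which $p/N$ converges to a point of $(\nu_{l-1},\nu_l)$. This is impossible, because $\varphi_n$ is positive there.

For (ii), recall that the Eulerian polynomial is palindromic. So the set $\{x_1,\dots,x_{n-1}\}$ is stable under $x\mapsto1/x$. If $n$ is odd, this set has an even number of elements, and therefore $\nu_{(n-1)/2}<\frac12<\nu_{(n+1)/2}$. The claim follows from Theorem \ref{main} and Stirling's formula, which gives
\[
\binom N{p+q}\sim2^N\sqrt{\frac2{\pi N}}\;e^{-c^2/2}.
\]
\qed

\end{document}
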